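\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{On bilipschitz embeddability of sets of Assouad dimension one into Euclidean spaces of smaller dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
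\maketitle

\begin{abstract}
We study whether a subset of $\R^N$ of small Assouad dimension has a bilipschitz embedding into a Euclidean space of small dimension, with no restriction on the distortion. We prove that for every $N\ge2$ there is a compact subset of $\R^N$ of Assouad dimension $1$ which has no bilipschitz embedding into $\R^{N-1}$. This gives a negative answer to the finite-dimensional form of the problem of Lang and Plaut, and shows that Whitney's embedding theorem has no bilipschitz analogue for the Assouad dimension.

The number $1$ cannot be lowered, since every space of smaller Assouad dimension embeds into the line. Thus the problem is settled for all values of the Assouad dimension.
\end{abstract}

\section{Introduction}\label{S:Intro}

The following question arises for every notion of dimension.

\begin{question}\label{Q:Gen}
Let $X$ be a subset of $\R^N$ whose dimension is much smaller than $N$. Does $X$ embed into a Euclidean space whose dimension depends only on the dimension of $X$?
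\end{question}

For topological and for smooth embeddings the answer is given by the theorems of Menger and N\"obeling and of Whitney: a $k$-dimensional object fits into $\R^{2k+1}$. We consider bilipschitz embeddings, for which the relevant dimension is that of Assouad. We recall the definitions and then three results which support a positive answer.

\begin{definition}\label{D:Bilip}
A map $f:(X,d_X)\to(Y,d_Y)$ is a {\it bilipschitz embedding} if there are $0<c\le C<\infty$ such that
\[c\,d_X(x,y)\le d_Y(f(x),f(y))\le C\,d_X(x,y)\qquad(x,y\in X).\]
The least possible ratio $C/c$ is the {\it distortion} of $f$.
\end{definition}

\begin{definition}\label{D:Assouad}
The {\it Assouad dimension} $\dim_AX$ of a metric space $X$ is the infimum of those $\alpha\ge0$ for which there is $C$ such that, for all $R>0$ and $\tau\ge1$, every ball of radius $R$ is covered by at most $C\tau^\alpha$ balls of radius $R/\tau$. The space is {\it $K$-doubling} if every ball is covered by $K$ balls of half the radius, and {\it doubling} if this holds for some $K$.
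\end{definition}

The Assouad dimension is a bilipschitz invariant. It is finite exactly for doubling spaces.

\begin{theorem}[Luukkainen, Movahedi-Lankarani \cite{LM94}]\label{T:LM}
Every ultrametric space of Assouad dimension less than $n$ has a bilipschitz embedding into $\R^n$.
\end{theorem}

\begin{theorem}[Birbrair, Fernandes, Jelonek \cite{BFJ20}]
Every closed semialgebraic set of dimension $k$ has a bilipschitz embedding into $\R^{2k+1}$.
\end{theorem}

\begin{theorem}[Assouad \cite{Ass83}, Naor, Neiman \cite{NN12}]
For every $K$ there is $m$ such that, for every $K$-doubling space $(X,d)$ and every $\theta\in(1/2,1)$, the space $(X,d^\theta)$ has a bilipschitz embedding into $\R^m$.
\end{theorem}

\begin{remark}
Linear maps are easy to rule out. Let $(v_j)$ be dense in the unit sphere of $\R^N$. The set $\{0\}\cup\{2^{-j}v_j:j\ge1\}$ has Assouad dimension $0$, and no linear map into $\R^{N-1}$ is bilipschitz on it. However, the distance to the origin is a bilipschitz embedding of this set into $\R$. The difficulty in Question~\ref{Q:Gen} is that a nonlinear map can treat different places and different scales differently.
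\end{remark}

Lang and Plaut \cite{LP01} asked whether every doubling subset of a Hilbert space has a bilipschitz embedding into some $\R^m$; see also \cite{GKL03}. For $L_p$ with $p>2$, counterexamples were found by Lafforgue and Naor \cite{LN14} and by Bartal, Gottlieb and Neiman \cite{BGN15}. The Hilbert space case was settled recently.

\begin{theorem}[OpenAI \cite{OAI26}]\label{T:OAI}
Every infinite-dimensional real Banach space contains a compact doubling subset, with a universally bounded doubling constant, which has no bilipschitz embedding into any finite-dimensional normed space.
\end{theorem}

By compactness, Theorem~\ref{T:OAI} gives finite doubling sets which need large distortion in a fixed $\R^m$. These sets may lie in spaces of growing dimension. So the theorem leaves open the finite-dimensional form of the problem, in which the distortion may depend on the ambient dimension and even on the set.

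\begin{problem}\label{P:Main}
For which $\alpha\ge0$ is there an integer $m(\alpha)$ such that, for all $N$, every set $X\subset\R^N$ with $\dim_AX\le\alpha$ has a bilipschitz embedding into $\R^{m(\alpha)}$?
\end{problem}

We prove that $m(\alpha)$ exists if and only if $\alpha<1$ (Corollary~\ref{C:Threshold}). In fact, at $\alpha=1$ it may be impossible to save a single dimension. Our main result, Theorem~\ref{T:Main}, gives for each $N\ge2$ a countable compact set $X\subset\R^N$ such that
\[\dim_AX=1\quad\text{and}\quad X\text{ has no bilipschitz embedding into }\R^{N-1}.\]
The covering numbers of $X$ exceed those of a segment by at most a power of a logarithm. There are similar subsets of $\Z^N$ with no quasi-isometric embedding into $\R^{N-1}$ (Corollary~\ref{C:Lattice}). The constants in our covering estimates depend on $N$. For this reason Theorem~\ref{T:Main} does not contain Theorem~\ref{T:OAI}.

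The proof is an induction on the dimension, applied to a statement about trees of finite sets. Each set in the tree is very sparse, but the sets cannot be embedded coherently into a space of smaller dimension. In Section~\ref{S:Trees} we describe how to lay out a tree along one new coordinate, so that its points become parallel segments and different branches occupy different intervals. In Section~\ref{S:Step} we show that this raises both the ambient dimension and the excluded dimension by one. It produces a new sparse tree, which continues the induction, and a set of nearly linear growth, which is used in Section~\ref{S:Main}. The case $\alpha<1$ follows from known results and is treated in Section~\ref{S:Sharp}.

Some of the ingredients come from earlier work. Passing to a segment on which a Lipschitz map has nearly maximal stretch, and is therefore nearly affine, is a standard device \cite{BJLPS99,Laa02,LP01}. Such a map keeps a nearby parallel copy at an almost constant offset. As we recall it, this is also the mechanism behind \cite{OAI26}, where the copies are crossing planar strips. Coherent embeddings of a tree of sets are a form of the online embeddings studied in \cite{IMSZ10}. The step from trees to sets and back, which needs only one direction at a time, is to our knowledge new.

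\section{Preliminary facts and notation}\label{S:Prelim}

The sets which we construct carry the maximum norm $\|\cdot\|$. Target spaces carry the Euclidean norm $|\cdot|$, and $\R^0=\{0\}$. A map $f$ from a subset of $\R^d$ into $\R^m$ is a {\it $D$-embedding} if
\[\|x-y\|\le|f(x)-f(y)|\le D\|x-y\|\]
for all $x,y$ in its domain. Up to a scalar factor, every bilipschitz embedding is a $D$-embedding for all large $D$.

Cubes are closed and parallel to the axes. For $A\subset\R^d$ and $\tau\ge1$, let $\cN(A,\tau)$ be the least $n$ such that, for every $R>0$ and every cube $Q$ of side $R$, the set $A\cap Q$ is covered by $n$ cubes of side $R/\tau$. This number increases with $A$, is invariant under translations and dilations, and satisfies
\begin{equation}\label{E:Product}
\cN(A\times B,\tau)\le\cN(A,\tau)\,\cN(B,\tau).
\end{equation}
If $\cN(A,\tau)\le C\tau^\alpha$ for all $\tau$, then $\dim_AA\le\alpha$. We write
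\[\Lambda(\tau)=\log_2(2\tau)\ge1.\]

A {\it power of two} is a number $2^j$ with $j\in\Z$. A {\it dyadic interval} is an interval $I=[i2^j,(i+1)2^j]$ with $i,j\in\Z$. Its length is $|I|$, and $E(I)$ denotes the set consisting of its two ends and its midpoint.

We need three covering estimates.

\begin{lemma}\label{L:Nested}
If $I_0\supsetneq I_1\supsetneq\dots\supsetneq I_n$ are dyadic intervals and $T=\bigcup_jE(I_j)$, then $\cN(T,\tau)\le8\Lambda(\tau)$.
\end{lemma}

\begin{proof}
Let $Q$ be an interval of length $R$. The intervals with $|I_j|\le R/\tau$ lie in one interval of length $R/\tau$. The points which come from intervals with $|I_j|>2R$ are multiples of a common number greater than $R$, so at most one of them is in $Q$. At most $\Lambda(\tau)+1$ intervals remain. Hence $3(\Lambda(\tau)+1)+2$ intervals of length $R/\tau$ cover $T\cap Q$.
\end{proof}

\begin{lemma}\label{L:Sums}
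Let $S_0,\dots,S_{G-1}\subset[-1,1]^d$ be nonempty sets with at most $M$ points each. Suppose that distinct points of each set are at distance at least $\delta$, where $0<\delta\le1$. Let $0<\la\le\delta\,2^{-M^G}/16$ and $W=\sum_{g=0}^{G-1}\la^gS_g$. Then
\[\cN(W,\tau)\le\max\Big\{\Lambda(\tau),\ \max_g\cN(S_g,4\tau)\Big\}.\]
\end{lemma}

\begin{proof}
If $\tau\ge2^{M^G}$, then $W$ has at most $M^G\le\Lambda(\tau)$ points. So let $\tau<2^{M^G}$, and let $Q$ be a cube of side $R$ containing at least two points of $W$. Two sums whose terms first differ at the index $g$ are at distance at least $\la^g(\delta-4\la)\ge\la^g\delta/2$. Let $g$ be the least index at which two points of $W\cap Q$ differ. Then $R\ge\la^g\delta/2$, and all points of $W\cap Q$ have the form $w_0+\la^gs+z$ with a common $w_0$, with $s\in S_g$, and with
\[\|z\|\le2\la^{g+1}\le\frac{4\la R}{\delta}\le\frac R{4\tau}.\]
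The corresponding points $w_0+\la^gs$ lie in a cube of side $2R$. They are therefore covered by $\cN(S_g,4\tau)$ cubes of side $R/(2\tau)$. The concentric cubes of side $R/\tau$ cover $W\cap Q$.
\end{proof}

\begin{lemma}\label{L:Glue}
Let $s_1,s_2,\dots$ be distinct powers of two, and let $e_1$ be the first unit vector of $\R^N$. Suppose that $X_j\subset s_je_1+[0,s_j/4]^N$ are nonempty and that $\cN(X_j,\tau)\le F(\tau)$ for all $j$. Then $X=\{0\}\cup\bigcup_jX_j$ satisfies $\cN(X,\tau)\le6\Lambda(\tau)F(\tau)$.
\end{lemma}

\begin{proof}
Let $Q$ be a cube of side $R$. The origin and the sets with $s_j\le R/(2\tau)$ lie in $[0,R/\tau]^N$. Comparing first coordinates, we see that at most one set with $s_j>4R$ meets $Q$. At most $\log_2\tau+4$ sets remain. Hence $1+(\log_2\tau+5)F(\tau)$ cubes suffice.
\end{proof}

\section{Trees of sets and their layouts along an interval}\label{S:Trees}

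We begin with an example of the layouts which we use.

\begin{example}\label{E:Dashes}
Let $p,q\in\R^d$. Divide $[0,\ell]$ into equal intervals $I_1,I_2,\dots$, and consider
\[\big([0,\ell]\times\{0\}\big)\cup\bigcup_{j\text{ odd}}\big(I_j\times\{p\}\big)\cup\bigcup_{j\text{ even}}\big(I_j\times\{q\}\big)\subset\R^{d+1}.\]
The cross-section $\{0\}$ is enlarged to $\{0,p\}$ on some intervals and to $\{0,q\}$ on others. We can repeat this inside each $I_j$, with much shorter intervals and further points. In this way a whole tree of sets is laid out along $[0,\ell]$, while a typical cross-section contains only the points of one branch.
\end{example}

\begin{definition}\label{D:Tree}
A {\it tree of sets} in $\R^d$ is a finite rooted tree $\cT$ with a finite nonempty set $S_\nu\subset\R^d$ at each vertex $\nu$, such that $S_\nu\subset S_\mu$ whenever $\mu$ is a child of $\nu$. A family of maps $\vf_\nu:S_\nu\to\R^m$ is {\it coherent} if $\vf_\mu$ extends $\vf_\nu$ for all such pairs. The tree is an {\it $(m,D)$-obstruction} if there is no coherent family of $D$-embeddings into $\R^m$.
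\end{definition}

Maps on different branches need not agree at a point which is absent from their common ancestors.

\begin{example}\label{E:Base}
The tree with one vertex and the set $\{0,1\}\subset\R$ is a $(0,D)$-obstruction for every $D$.
\end{example}

We call a tree of sets {\it normalized} if
\begin{itemize}
\item the set at the root is $\{0\}$, and all sets lie in $[-1,1]^d$;
\item all leaves have the same depth $h\ge1$;
\item all other vertices have the same number $b\ge2$ of children, and $b$ is a power of two.
\end{itemize}
Every obstruction can be normalized. We translate a point of the root set to $0$, dilate by a power of two, and add a new root. Then we repeat the sets at shallow leaves and duplicate subtrees. The new tree contains a copy of the old one, so it is still an $(m,D)$-obstruction. Upper bounds on $\cN(S_\nu,\tau)$ are preserved.

Obstructions are stable under small errors.

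\begin{lemma}\label{L:Stable}
Let $\cT$ be a normalized $(m,D)$-obstruction. There is $\eta\in(0,1)$ for which no family of $D$-Lipschitz maps $\vf_\nu:S_\nu\to\R^m$ with $\vf_\nu(0)=0$ satisfies both of the following conditions:
\begin{align}
|\vf_\mu(w)-\vf_\nu(w)|&\le\eta&&\text{if $\mu$ is a child of $\nu$ and $w\in S_\nu$},\label{E:AlmCoh}\\
|\vf_\nu(w)-\vf_\nu(w')|&\ge\|w-w'\|-\eta&&\text{if $\nu$ is a leaf and $w,w'\in S_\nu$}.\label{E:AlmLow}
\end{align}
\end{lemma}

\begin{proof}
A family consists of a fixed finite number of vectors of norm at most $D$. If such families existed for $\eta\to0$, a subsequence would converge to a coherent family whose maps at the leaves are $D$-embeddings. All its other maps are restrictions of these, which is a contradiction.
\end{proof}

\begin{definition}\label{D:Layout}
Let $\ell\ge\e$ be powers of two. Let $\cD$ be the set of dyadic intervals $I\subset[0,\ell]$ with $|I|\ge\e$, regarded as a binary tree with root $[0,\ell]$. Suppose that finite nonempty sets $W(I)\subset\R^d$ are given for $I\in\cD$, with $W(I)\subset W(J)$ whenever $J\subset I$. The sets
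\begin{equation}\label{E:YI}
Y_I=\bigcup_{J\in\cD,\ J\supset I}E(J)\times W(J)\qquad(I\in\cD)
\end{equation}
form a tree of sets in $\R^{d+1}$. We call it the {\it layout} defined by $W$.
\end{definition}

Let $(f_I)$ be a coherent family of $D$-embeddings of a layout. We call the multiples of $\e$ {\it grid points}. Fix $I\in\cD$, $w\in W(I)$ and a grid point $x\in I$. Then $f_J(x,w)$ has the same value for all $J\in\cD$ with $J\subset I$ and $x\in E(J)$. Indeed, if $x$ is an end of $I$, this value is $f_I(x,w)$. Otherwise $x$ is the midpoint of exactly one $J_0\in\cD$ inside $I$, all the intervals $J$ in question lie in $J_0$, and the value is $f_{J_0}(x,w)$. We denote it by $f^I(x,w)$. It does not change when $I$ is replaced by a smaller member of $\cD$ containing $x$.

For $I=[x_0,x_1]\in\cD$ and $w\in W(I)$ we define the {\it slope}
\[s(I,w)=\frac{f_I(x_1,w)-f_I(x_0,w)}{|I|}.\]
It has the following properties.
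\begin{enumerate}
\item[(S1)] $1\le|s(I,w)|\le D$.
\item[(S2)] The slope $s(I,w)$ is the arithmetic mean of the slopes $s(J,w)$ over all intervals $J\in\cD$ of any fixed length which are contained in $I$.
\item[(S3)] $|s(I,w)-s(I,w')|\le2D\|w-w'\|/|I|$ for $w,w'\in W(I)$.
\end{enumerate}
Properties (S1) and (S3) hold because $f_I$ is a $D$-embedding. Property (S2) follows by summing the increments of $f^I(\cdot,w)$.

\section{On embeddability of layouts}\label{S:Step}

In this section $\cT$ is a normalized $(m,D)$-obstruction in $\R^d$, with depth $h$ and branching number $b$. We let $M$ be the largest cardinality of its sets, and take $\eta$ from Lemma~\ref{L:Stable}. We first construct a layout which forces an increase of the slope. Then we iterate this construction.

We choose the parameters from the leaves towards the root. Let $L_h\ge4D$ be a power of two. For $i=h,h-1,\dots,0$, put
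\begin{equation}\label{E:theta}
\theta_i=\min\Big\{\frac{\eta^2}{64DL_i^2},\ \frac{\theta_{i+1}}{2Mb}\Big\},
\end{equation}
where the second term is omitted for $i=h$. Then choose a power of two
\begin{equation}\label{E:ell}
\ell_i\ge\max\Big\{L_i,\ \frac{4MD}{\theta_i}\Big\},
\end{equation}
and, if $i\ge1$, put $L_{i-1}=b\ell_i$. Finally, let $\e\le\eta/(2D)$ be a power of two and let $\gamma=\min\{\theta_0,\eta/(6L_0)\}$. Since $L_i\le L_0$, we have
\begin{equation}\label{E:Small}
L_i\sqrt{\gamma^2+2D\theta_i}\le\frac\eta4\qquad(0\le i\le h).
\end{equation}

We label the dyadic subintervals of $[0,\ell_0]$ of length $\ell_i$ by vertices of depth $i$. The interval $[0,\ell_0]$ is labelled by the root. An interval of length $\ell_i$ with label $\nu$ is divided into dyadic intervals of length $L_i$, which we call its {\it blocks}. If $i<h$, each block consists of $b$ intervals of length $\ell_{i+1}$. We label them by the $b$ children of $\nu$.

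For any dyadic interval $I\subset[0,\ell_0]$, let $\nu(I)$ be the label of the smallest labelled interval containing $I$. The {\it basic layout} is defined by $W(I)=S_{\nu(I)}$, for intervals of length at least $\e$.

\begin{lemma}\label{L:Gain}
Let $(f_I)$ be a coherent family of $D$-embeddings of the basic layout into $\R^{m+1}$, and let $a=s([0,\ell_0],0)$. Then there are a dyadic interval $J$ of length $\e$ and a point $w\in S_{\nu(J)}$ such that
\[|s(J,w)|>|a|+\gamma.\]
\end{lemma}

\begin{proof}
Suppose not. By (S2), all slopes then have norm at most $|a|+\gamma$. Put $u=a/|a|$ and
\[\Delta(I,w)=|a|+\gamma-\langle u,s(I,w)\rangle\ge0.\]
Like the slope, $\Delta(I,w)$ is the mean of its values on the subintervals of a fixed length. Moreover,
\[|s(I,w)-a|^2\le(|a|+\gamma)^2-2|a|\big(|a|+\gamma-\Delta(I,w)\big)+|a|^2\le\gamma^2+2D\Delta(I,w).\]
We apply this to the subintervals of $I$ of length $\e$ and use the Cauchy--Schwarz inequality. For $w\in W(I)$ and grid points $x,y\in I$ we get
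\begin{equation}\label{E:Affine}
\begin{split}
\big|f^I(y,w)-f^I(x,w)-(y-x)a\big|&\le\sum_{J\subset I,\ |J|=\e}\e\,|s(J,w)-a|\\
&\le|I|\sqrt{\gamma^2+2D\Delta(I,w)}.
\end{split}
\end{equation}

Next we choose, for each vertex $\nu$ of depth $i$, an interval $I_\nu$ with label $\nu$ and a block $B_\nu$ of $I_\nu$ such that
\begin{equation}\label{E:Good}
\sum_{w\in S_\nu}\Delta(B_\nu,w)\le\sum_{w\in S_\nu}\Delta(I_\nu,w)\le\theta_i.
\end{equation}
Once $I_\nu$ is chosen, a block satisfying the first inequality exists by averaging. For the root we take $[0,\ell_0]$, and the second sum equals $\gamma\le\theta_0$. Suppose that $B_\nu$ is chosen and that $\mu$ is a child of $\nu$. Let $I_\mu$ be the subinterval of $B_\nu$ with label $\mu$. Since $\Delta\ge0$, we have $\Delta(I_\mu,0)\le b\,\Delta(B_\nu,0)\le b\theta_i$. Therefore
\[\sum_{w\in S_\mu}\Delta(I_\mu,w)\stackrel{\text{(S3)}}{\le}M\Big(b\theta_i+\frac{2D}{\ell_{i+1}}\Big)\stackrel{\eqref{E:theta},\eqref{E:ell}}{\le}\theta_{i+1}.\]
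This completes the choice. By \eqref{E:Small}, \eqref{E:Affine} and \eqref{E:Good}, for $w\in S_\nu$ and grid points $x,y\in B_\nu$,
\begin{equation}\label{E:Parallel}
\big|f^{B_\nu}(y,w)-f^{B_\nu}(x,w)-(y-x)a\big|\le\frac\eta4.
\end{equation}

Let $P$ be the orthogonal projection of $\R^{m+1}$ onto $a^\perp$, which we identify with $\R^m$. Let $x_\nu$ be the midpoint of $B_\nu$, and define
\[\vf_\nu(w)=P\big(f_{B_\nu}(x_\nu,w)-f_{B_\nu}(x_\nu,0)\big)\qquad(w\in S_\nu).\]
These maps are $D$-Lipschitz and vanish at $0$. We show that they satisfy \eqref{E:AlmCoh} and \eqref{E:AlmLow}, contrary to the choice of $\eta$.

Let $\mu$ be a child of $\nu$ and let $w\in S_\nu$. Then $B_\mu\subset B_\nu$, so $f_{B_\mu}(x_\mu,w)=f^{B_\nu}(x_\mu,w)$, and the same holds with $0$ in place of $w$. Apply \eqref{E:Parallel} with $x=x_\nu$ and $y=x_\mu$, to $w$ and to $0$. This gives $|\vf_\mu(w)-\vf_\nu(w)|\le\eta/2$, which proves \eqref{E:AlmCoh}.

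Now let $\nu$ be a leaf and let $w,w'\in S_\nu$. Write
\[v=f_{B_\nu}(x_\nu,w)-f_{B_\nu}(x_\nu,w')=Pv+ta.\]
Since $|v|\le2D$ and $|a|\ge1$, we have $|t|\le2D\le L_h/2$. Hence there is a grid point $y\in B_\nu$ with $|y-x_\nu-t|\le\e$. Choose $J\subset B_\nu$ of length $\e$ with $y\in E(J)$. Both $(x_\nu,w)$ and $(y,w')$ belong to $Y_J$, and $f_J$ is a $D$-embedding. Thus
\[\begin{split}
\|w-w'\|&\le\big|f^{B_\nu}(x_\nu,w)-f^{B_\nu}(y,w')\big|\\
&\stackrel{\eqref{E:Parallel}}{\le}|v-(y-x_\nu)a|+\frac\eta4\le|Pv|+D\e+\frac\eta4\le|Pv|+\eta.
\end{split}\]
Since $Pv=\vf_\nu(w)-\vf_\nu(w')$, this proves \eqref{E:AlmLow}.
\end{proof}

The next theorem is the inductive step. Its covering estimates do not depend on $D$, although all the parameters chosen above do.

\begin{theorem}\label{T:Step}
Let $\cT$ be an $(m,D)$-obstruction in $\R^d$. Suppose that for some $C,k\ge1$ all its sets satisfy $\cN(S_\nu,\tau)\le C\Lambda(\tau)^k$ for $\tau\ge1$. Then there is a layout $(Y_I)$ in $\R^{d+1}$ with the following properties, where $Y=\bigcup_IY_I$.
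\begin{enumerate}
\item[\rm(a)] The layout is an $(m+1,D)$-obstruction. In particular, the finite set $Y$ has no $D$-embedding into $\R^{m+1}$.
\item[\rm(b)] $\cN(Y_I,\tau)\le8\cdot3^kC\,\Lambda(\tau)^{k+1}$ for all $I$ and $\tau$.
\item[\rm(c)] $\cN(Y,\tau)\le12\cdot15^kC\,\tau\Lambda(\tau)^k$ for all $\tau$.
\item[\rm(d)] $Y$ contains an arithmetic progression of length at least $4D$. If the points of $\cT$ have rational coordinates, then so do the points of $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We normalize $\cT$ and use the parameters and labels introduced above. Let $G\ge D/\gamma$ be an integer. Let $\delta\in(0,1]$ be a lower bound for the distances between distinct points in each $S_\nu$. Choose a power of two
\[\la\le\min\Big\{\frac\e{\ell_0},\ \frac{\delta\,2^{-M^G}}{16}\Big\}.\]

For $0\le g<G$ we copy the labelling to every dyadic subinterval of $[0,\ell_0]$ of length $\la^g\ell_0$, by the increasing affine map. If a dyadic interval $I$ lies in such a subinterval, let $\nu_g(I)$ be the label $\nu(\cdot)$ of the corresponding interval in $[0,\ell_0]$. If $|I|>\la^g\ell_0$, let $\nu_g(I)$ be the root. For every dyadic $I\subset[0,\ell_0]$ put
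\[W(I)=\sum_{g=0}^{G-1}\la^gS_{\nu_g(I)}\subset[-2,2]^d.\]
These sets increase as $I$ decreases. Let $(Y_I)$ be the layout which they define on the intervals of length at least $\la^{G-1}\e$. Since $0\in W(I)$ for all $I$, the set $Y$ contains $\{0,1,\dots,\ell_0\}\times\{0\}$, and (d) follows.

\smallskip
(a) Suppose that $(f_I)$ is a coherent family of $D$-embeddings into $\R^{m+1}$. We find, for $g=0,\dots,G-1$, a dyadic interval $K_g$ of length $\la^g\ell_0$ and a point
\[w_g\in\sum_{j<g}\la^jS_{\nu_j(K_g)}\quad\text{with}\quad|s(K_g,w_g)|\ge1+g\gamma.\]
By (S1), we can take $K_0=[0,\ell_0]$ and $w_0=0$.

Suppose that $K_g$ and $w_g$ are given, and let $x_0$ be the left end of $K_g$. For every dyadic $J\subset K_g$ we have $w_g+\la^gS_{\nu_g(J)}\subset W(J)$. Hence the maps
\[(x,w)\mapsto\la^{-g}f_J(x_0+\la^gx,\ w_g+\la^gw)\qquad(J\subset K_g,\ |J|\ge\la^g\e)\]
form a coherent family of $D$-embeddings of the basic layout. This rescaling does not change slopes. Lemma~\ref{L:Gain} gives $J\subset K_g$ of length $\la^g\e$ and $w\in S_{\nu_g(J)}$ such that the point $w_{g+1}=w_g+\la^gw$ satisfies
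\[|s(J,w_{g+1})|>1+(g+1)\gamma.\]
If $g<G-1$, then $J$ is a union of dyadic intervals of length $\la^{g+1}\ell_0$. By (S2), one of them can serve as $K_{g+1}$. If $g=G-1$, the last inequality contradicts (S1), because $1+G\gamma>D$.

So the layout is an obstruction. The restrictions of a $D$-embedding of $Y$ would form a coherent family, which gives the second statement of (a).

\smallskip
(b) Since $\Lambda(4\tau)\le3\Lambda(\tau)$, Lemma~\ref{L:Sums} shows that for every dyadic $I\subset[0,\ell_0]$,
\begin{equation}\label{E:WBound}
\cN(W(I),\tau)\le3^kC\Lambda(\tau)^k.
\end{equation}
By \eqref{E:YI} we have $Y_I\subset T\times W(I)$, where $T$ is the union of the sets $E(J)$ over dyadic $J$ with $I\subset J\subset[0,\ell_0]$. Now (b) follows from \eqref{E:Product} and Lemma~\ref{L:Nested}.

\smallskip
(c) We first observe that if $J\subset I$, then each $w\in W(J)$ is within distance $2|I|$ of $W(I)$. Indeed, if $\la^g\ge|I|$, then $|I|\le\la^g\ell_h$, and hence $\nu_g(J)=\nu_g(I)$. Replacing the remaining terms of $w$ by $0$ gives a point of $W(I)$. The sum of the numbers $\la^g$ with $\la^g<|I|$ is at most $2|I|$.

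Let $Q$ be a cube of side $R$, and let $r$ be the power of two with $R/(10\tau)<r\le R/(5\tau)$. If $r>\ell_0$, then $Y$ lies in one cube of side $r$, since $\ell_0\ge4$. So let $r\le\ell_0$. We claim that
\[Y\subset\bigcup_{|I|=r}I\times\big(W(I)+[-2r,2r]^d\big),\]
where $I$ runs over dyadic subintervals of $[0,\ell_0]$. Let $(x,w)\in E(J)\times W(J)$. If $|J|\ge r$, take $I\subset J$ containing $x$ and use $W(J)\subset W(I)$. If $|J|<r$, take $I\supset J$ and use the observation.

At most $R/r+2\le12\tau$ of these intervals meet the projection of $Q$ to the first coordinate. For each of them, the points of $W(I)$ which contribute to $Q$ lie in a cube of side $R+4r\le14\tau r$. These points are covered by $\cN(W(I),14\tau)$ cubes of side $r$. Each such cube gives a part of the union above which lies in a cube of side $5r\le R/\tau$. Since $\Lambda(14\tau)\le5\Lambda(\tau)$, statement (c) follows from \eqref{E:WBound}.
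\end{proof}

\section{On embeddability of sets of Assouad dimension one}\label{S:Main}

We first record the result for finite sets, and then pass to a single compact set.

\begin{proposition}\label{P:Finite}
For every $N\ge2$ there is a constant $C_N$ with the following property. For every integer $D\ge1$ there is a finite set $Y^{(D)}\subset\R^N$ which has no $D$-embedding into $\R^{N-1}$ and satisfies
\[\cN(Y^{(D)},\tau)\le C_N\,\tau\Lambda(\tau)^{N-1}\qquad(\tau\ge1).\]
Its points have rational coordinates, and it contains an arithmetic progression of length at least $4D$.
\end{proposition}

\begin{proof}
Fix $D$. We show by induction on $d\ge1$ that there is a $(d-1,D)$-obstruction in $\R^d$, with rational coordinates, whose sets satisfy $\cN(S_\nu,\tau)\le c_d\Lambda(\tau)^d$. Here $c_1=2$ and $c_{d+1}=8\cdot3^dc_d$, so $c_d$ does not depend on $D$. For $d=1$ we take the tree of Example~\ref{E:Base}. The step from $d$ to $d+1$ is given by parts (a), (b) and (d) of Theorem~\ref{T:Step}.

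Apply Theorem~\ref{T:Step} to the obstruction in $\R^{N-1}$, and let $Y^{(D)}$ be the resulting set $Y$. Parts (a), (c) and (d) give the required properties.
\end{proof}

\begin{theorem}\label{T:Main}
For every $N\ge2$ there is a countable compact set $X\subset\R^N$, with one accumulation point, which has no bilipschitz embedding into $\R^{N-1}$ and satisfies
\begin{equation}\label{E:MainCover}
\cN(X,\tau)\le6C_N\,\tau\big(\log_2(2\tau)\big)^N\qquad(\tau\ge1).
\end{equation}
The Assouad dimension of $X$ is equal to $1$.
\end{theorem}

\begin{proof}
Let $s_D=2^{-D}$. Let $X_D$ be a copy of $Y^{(D)}$, obtained by a dilation and a translation, inside $s_De_1+[0,s_D/4]^N$. The set $X=\{0\}\cup\bigcup_DX_D$ is compact, and $0$ is its only accumulation point. Lemma~\ref{L:Glue} gives \eqref{E:MainCover}, so $\dim_AX\le1$. Since $X$ contains arbitrarily long arithmetic progressions, $\dim_AX\ge1$.

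A bilipschitz embedding of $X$ into $\R^{N-1}$, multiplied by a scalar, would be a $D$-embedding for some integer $D$. Its restriction to $X_D$ would give a $D$-embedding of $Y^{(D)}$, which does not exist.
\end{proof}

The same finite sets give a large scale version. Recall that $f$ is a {\it quasi-isometric embedding} if there are $A\ge1$ and $B\ge0$ such that, for all $x,y$,
\[A^{-1}\|x-y\|-B\le|f(x)-f(y)|\le A\|x-y\|+B.\]

\begin{corollary}\label{C:Lattice}
For every $N\ge2$ there is a subset of $\Z^N$ of Assouad dimension $1$ which has no quasi-isometric embedding into $\R^{N-1}$.
\end{corollary}

\begin{proof}
Dilate $Y^{(D)}$ so that it lies in $D\Z^N$. Translate it by an integer vector into $s_De_1+[0,s_D/4]^N$, where the powers of two $s_D$ increase fast enough. As before, the union of these sets has Assouad dimension $1$.

Suppose that $f$ is a quasi-isometric embedding of the union, with constants $A$ and $B$. If $D\ge2AB$, then $2Af$ is a $4A^2$-embedding of the $D$-th set, because its points are at distance at least $D$ from each other. This is impossible when $D\ge4A^2$.
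\end{proof}

\section{Lower bound on the dimension of examples}\label{S:Sharp}

In this section we check that the Assouad dimension in Theorem~\ref{T:Main} is the least possible. The following fact is known; see \cite{DS97} for the connection between chains and ultrametrics. We include the short reduction to Theorem~\ref{T:LM}.

\begin{proposition}\label{P:Below}
Every metric space $(X,d)$ with $\dim_AX<1$ has a bilipschitz embedding into $\R$.
\end{proposition}

\begin{proof}
Choose $\alpha<1$ and $C$ as in Definition~\ref{D:Assouad}, and choose $\tau\ge1$ with $4C\tau^{\alpha-1}<1$. Let $\rho(x,y)$ be the infimum, over all finite chains from $x$ to $y$, of the longest step of the chain. Then $\rho\le d$, and $\rho$ satisfies the ultrametric inequality.

Let $R=d(x,y)>0$, and suppose that some chain from $x$ to $y$ has all steps at most $R/\tau$. Then every number in $[0,R]$ is within $R/\tau$ of $d(x,z)$ for some $z$ in the closed ball of radius $R$ about $x$. This ball is covered by $C\tau^\alpha$ balls of radius $R/\tau$. Hence $[0,R]$ is covered by $C\tau^\alpha$ intervals of length $4R/\tau$, contrary to the choice of $\tau$.

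Thus $d/\tau\le\rho\le d$. So $(X,\rho)$ is an ultrametric space which is bilipschitz equivalent to $(X,d)$ and has the same Assouad dimension. Theorem~\ref{T:LM} with $n=1$ completes the proof.
\end{proof}

Proposition~\ref{P:Below} and Theorem~\ref{T:Main} together answer Problem~\ref{P:Main}.

\begin{corollary}\label{C:Threshold}
Let $N\ge1$ and $\alpha\ge0$. The least $m$ such that every $X\subset\R^N$ with $\dim_AX\le\alpha$ has a bilipschitz embedding into $\R^m$ is equal to $1$ if $\alpha<1$, and to $N$ if $\alpha\ge1$.
\end{corollary}

\end{document}
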